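\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{leftmargin=2.4em,label=\textup{(}\alph*\textup{)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\Hom}{Hom}
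\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title[Global dimensions of $J$-rings]{Global dimensions of $J$-rings of Coxeter systems via the Davis complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lusztig's $J$-ring of an arbitrary Coxeter system $(W,S)$ of finite rank, with coefficients in a field. We
prove that the Ext groups between any two $J$-modules are computed by a finite complex built from the finite
parabolic subgroups of $W$. As an application, we show that $J$ has finite global dimension if and only if the
$J$-rings of these subgroups are semisimple, as they are in characteristic zero. The global dimension is then at
most the virtual cohomological dimension of $W$, and it is less than $2\ba(E)$ on the block of each nontrivial
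two-sided cell $E$. Over $\C$, we show that it is at least the rank of every free abelian subgroup of $W$, and that
for right-angled or two-dimensional $W$ the entire $J$-ring is hereditary if and only if $W$ is word-hyperbolic. We
also realize every right-angled Coxeter group as a group of basis elements in a $J$-ring; this yields
word-hyperbolic Coxeter groups whose $J$-rings have arbitrarily large global dimension.
\end{abstract}

\maketitle

\section{Introduction}

We study the homological algebra of the $J$-ring, or asymptotic Hecke algebra, of a Coxeter system $(W,S)$. Lusztig
constructed this ring for Weyl and affine Weyl groups in \cite{Lus87a}. His general construction in \cite{Lus14}
needs two inputs: positivity of the Kazhdan--Lusztig basis, proved by Elias and Williamson \cite{EW14}, and
boundedness of the $\ba$-function, proved by Chen and Hu \cite{CH25}. The ring is therefore available whenever $S$
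is finite. We work in this generality, with equal parameters.

The ring $J$ has a basis $\{t_w:w\in W\}$, and its structure constants are leading coefficients of those of the
Kazhdan--Lusztig basis of the Hecke algebra $H$. It is the direct sum of ideals $J_E$ indexed by the two-sided cells
$E$ of $W$. For finite $W$ it is semisimple in characteristic zero. For affine Weyl groups it is finite over its
center \cite{Lus87b}, and it has been described in terms of $p$-adic groups and Springer fibers; see \cite{BK18},
\cite{BDD21} and \cite{BKK23}.

For other Coxeter groups, the known structure theorems concern particular groups or particular cells. Alvis
\cite{Alv08} treated type $H_4$, and Xie \cite{Xie17} the lowest cell of groups with complete Coxeter graph. For the
subregular cell $C$, which consists of the elements of $\ba$-value 1, Xu \cite{Xu19} found a multiplication rule.
Dimitrov, Paquette, Wehlau and Xu \cite{DPWX21} used it to present $J_C$ as a quotient of a path algebra, by
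relations coming from the finite dihedral parabolic subgroups; see also \cite{Pil21}. They point out that the
structure of the whole $J$-ring is largely unexplored outside the Weyl and affine cases, one obstacle being that its
structure constants are hard to compute. We show that the control which finite parabolic subgroups exert over $J_C$
extends, in homological form, to every cell of every Coxeter system. The proofs do not require us to know the
cells.

Let us describe the results. Fix a field $k$ and take $J$ to have coefficients in $k$. Call $k$ \emph{good} if the
$J$-rings of all finite parabolic subgroups of $W$ are semisimple over $k$; fields of characteristic zero are good.
Our first main result, Theorem \ref{thm:Ext}, expresses $\Ext^*_J(M,N)$, for arbitrary modules over a good field,
as the cohomology of an explicit complex with one term for each finite standard parabolic subgroup. In particular,
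Lusztig's functor from $J$-modules to modules of the generic Hecke algebra preserves all Ext groups between finite
dimensional modules (Corollary \ref{cor:Ext}).

Our second main result, Theorem \ref{thm:Maschke}, is a Maschke theorem for $J$. It says that $J$ has finite global
dimension if and only if $k$ is good, and that in this case
\[
\gldim J\le \vcd W,\qquad \gldim J_E\le 2\ba(E)-1\quad (E\neq\{1\}),
\]
where $\vcd$ denotes virtual cohomological dimension. The second bound does not depend on $W$. For $E=C$ it says
that $J_C$ is hereditary, as path algebras are.

The remaining results tie the global dimension to the large-scale geometry of $W$, and show that it can be far
smaller than $\vcd W$. For word-hyperbolic $W$, Theorem \ref{thm:hyp} bounds it in terms of the centralizers of the
finite nonabelian dihedral parabolic subgroups alone. Theorem \ref{thm:lower} gives lower bounds over $\C$. Together
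they show that if $W$ is right-angled or two-dimensional, then $J$ is hereditary exactly when $W$ is word-hyperbolic
(Corollary \ref{cor:hereditary}). Thus the entire $J$-ring of a hyperbolic triangle group or of a right-angled
hyperbolic polytope group is hereditary. This fails for general word-hyperbolic $W$. Whereas the rings $J_C$ give
rise to group algebras of free products of finite cyclic groups \cite{DPWX21}, we find that the other cells contain
the group algebras of all right-angled Coxeter groups.

Our method builds on earlier work. Complexes obtained by inducing from parabolic Hecke subalgebras go back to
Deodhar \cite{Deo87} and Kato \cite{Kat93}; see \cite{TW11} and \cite{HR17} for versions for arbitrary Coxeter groups
and for Kac--Moody groups. The idea of comparing Ext groups over an algebra and over a completion through a bounded
contraction is due to Meyer \cite{Mey06} and Opdam--Solleveld \cite{OS09}, who applied it to Schwartz algebras of
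$p$-adic groups and of affine Hecke algebras. We apply it to the $v^{-1}$-adic completion of $H$, which Lusztig
already used in \cite{Lus87a}, and then descend to $J$ along the filtration by $\ba$-values. For affine Weyl groups,
where related comparisons of $H$ and $J$ appear in \cite{BDD21}, \cite{BKK23} and \cite{Daw26}, we make no claim of
priority. For word-hyperbolic groups we pass to the boundary of the Davis complex, in the spirit of Bestvina--Mess
\cite{BM91}. The new point there is that the quadratic relations of $H$ allow a certain sheaf on the boundary to be
cut along walls.

Section \ref{sec:background} collects background on Coxeter systems, $J$-rings and completions. In Section
\ref{sec:resolutions} we construct projective resolutions of $J$-modules and prove Theorem \ref{thm:Ext}. Section
\ref{sec:gldim} states the results on global dimension and then proves them in turn.

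\section{Background}
\label{sec:background}

\subsection{Coxeter Systems and the Davis Complex}
\label{sec:Davis}
Our reference for this subsection is \cite{Dav08}. Let $(W,S)$ be a Coxeter system with $S$ finite, not necessarily
irreducible. Write $l(w)$ for the length of $w$ and $\cL(w),\cR(w)$ for its left and right descent sets. Write
$y\preceq z$ if $l(z)=l(y)+l(y^{-1}z)$. A subset $I\se S$ is \emph{spherical} if $W_I=\langle I\rangle$ is finite.

The \emph{Davis complex} $\Sigma$ is a regular CW complex with vertex set $W$. It has one cell of dimension $|I|$,
with vertex set $xW_I$, for each coset of each spherical $W_I$. We call $W$ \emph{two-dimensional} if
$\dim\Sigma\le2$. The number $\vcd W$ is the largest $n$ with $H^n_c(\Sigma;\Z)\ne0$. The complex carries a CAT(0)
metric for which $W$ acts properly and cocompactly, with parabolic point stabilizers. By Moussong's theorem, the
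following are equivalent: $W$ is word-hyperbolic; $W$ does not contain $\Z^2$; and $S$ contains neither an
irreducible affine subset with at least three elements nor two commuting nonspherical subsets.

Let $\bar\Sigma=\Sigma\cup\partial\Sigma$ be the visual compactification. The fixed set in $\bar\Sigma$ of a
reflection $r$ is its \emph{wall}. The complement of the wall consists of two open \emph{sides}, which are exchanged
by $r$. The sides and their closures meet $\Sigma$ in convex sets. The walls cut $\Sigma$ into compact
\emph{chambers}, each containing one vertex. For $p\in\Sigma$, let $\Inv(p)$ be the finite set of reflections for
which $1$ and $p$ lie in opposite open sides. Then $y\preceq z$ if and only if $\Inv(y)\se\Inv(z)$. There is a
unique $w(p)\in W$ with $\Inv(w(p))=\Inv(p)$. Its chamber contains $p$, and it is the chamber through which the
geodesic $[1,p]$ arrives at $p$.

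\subsection{The $J$-ring}
The Hecke algebra $H$ is the $\Z[v^{\pm1}]$-algebra with basis $\{T_w\}$ in which $T_xT_y=T_{xy}$ when lengths add
and $(T_s-v)(T_s+v^{-1})=0$ for $s\in S$. Its Kazhdan--Lusztig basis satisfies
$C_w\in T_w+\sum_{y<w}v^{-1}\Z[v^{-1}]T_y$, and $C_s=T_s+v^{-1}$. Write $C_xC_y=\sum_z h_{x,y,z}C_z$. Let $\ba(z)$
be the largest degree of the $h_{x,y,z}$, and let $\gamma_{x,y,z^{-1}}$ be the coefficient of $v^{\ba(z)}$ in
$h_{x,y,z}$. The multiplication in $J$ is
\[
t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z.
\]
By \cite{CH25}, the function $\ba$ has a finite maximum $\nu$. With \cite{EW14}, this gives Lusztig's properties
P1--P15 \cite[Chapter 15]{Lus14}. We use the following consequences; see \cite[Chapters 13, 14, 18]{Lus14}.

\begin{enumerate}[label=\textup{(J\arabic*)}]
\item If $h_{x,y,z}\neq0$, then $\ba(z)\ge\ba(x),\ba(y)$. Thus the $C_x$ with $\ba(x)\ge b$ span an ideal
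$H_{\ge b}$. Also $\ba(x)\ge|\cL(x)|$, and $\ba(y)\le\ba(z)$ if $y\preceq z$.
\item We have $\gamma_{x,y,z}=\gamma_{y,z,x}=\gamma_{y^{-1},x^{-1},z^{-1}}\ge0$. The function $\ba$ is constant on
each two-sided cell $E$, and $J=\bigoplus_EJ_E$ as a ring, where $J_E$ is spanned by the $t_x$ with $x\in E$. We put
$J_b=\bigoplus_{\ba(E)=b}J_E$.
\item Each left or right cell contains exactly one element of the set $\cD$ of distinguished involutions. If $d\in\cD$
lies in the right cell of $x$, then $\cL(d)=\cL(x)$, $t_dt_x=t_x$, and $t_d$ occurs in $t_xt_{x^{-1}}$. For all other
$d\in\cD$ we have $t_dt_x=0$. The mirror statements hold for left cells.
\item Identify $J_b[v^{\pm1}]$ with the $H$-bimodule $H_{\ge b}/H_{\ge b+1}$ by $t_x\mapsto C_x$. The left action of
$H$ commutes with right multiplication by $J_b$, and vice versa.
\item For $I\se S$, the function $\ba$, the constants $\gamma$ and the set $\cD$ of $W_I$ are the restrictions of
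those of $W$. Thus the $J$-ring $J(W_I)$ is a subring of $J$.
\end{enumerate}

From now on $k$ is a field, and $J$, $J_E$, $J(W_I)$ have coefficients in $k$. The set $\cD$ may be infinite, so $J$
need not have a unit. By a \emph{$J$-module} we mean a left module $M$ with $M=\bigoplus_{d\in\cD}t_dM$. The modules
$Jt_d$ are projective generators of this category, and Ext groups and global dimensions are taken in it. We write
$M_b=J_bM$.

\subsection{Completions}
Let $F=k((v^{-1}))$ and $\cO=k[[v^{-1}]]$. For a $k$-vector space $U$, let $\wh U=U((v^{-1}))$. The \emph{degree} of
an element of $\wh U$ is the highest power of $v$ occurring in it. An $F$-linear map has \emph{degree at most $c$} if
it raises degrees by at most $c$, and it is \emph{bounded} if this holds for some $c$. The bounded maps
$\wh U\to\wh{U'}$ form the space $\Hom_k(U,U')^\wedge$. We write $\wh U\hot\wh{U'}=(U\otimes_kU')^\wedge$. A complex
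is \emph{strictly exact} if there is a constant $c$ such that every cycle $z$ is the boundary of an element of degree
at most $\deg z+c$.

Let $H_F=F\otimes H$, and let $H_I\se H_F$ be spanned by the $T_w$ with $w\in W_I$. Let $\wh H$ be the space of sums
$\sum c_wT_w$ with $c_w\in F$ and $\deg c_w\to-\infty$. The bases $\{T_w\}$ and $\{C_w\}$ define the same degree on
it. Since $\deg(hh')\le\deg h+\deg h'+\nu$, the space $\wh H$ is an algebra.

Let $M$ be a $J$-module. By (J4), the rule $h(t_xm)=(h\cdot t_x)m$ makes $\wh M$ an $H_F$-module; this is Lusztig's
functor. Each $T_w$ acts with degree at most $\nu$. The definitions, (J1) and the formula for $C_sC_x$ give the
following.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item On $\wh M_b$, the operator $C_x$ has degree at most $b$. It is zero if $\ba(x)>b$. If $\ba(x)=b$, its
coefficient of $v^b$ is $t_x$.
\item For $s\in S$, the operator $C_s$ on $\wh M$ has degree at most 1. Its coefficient of $v$ is the projection onto
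the sum of the $t_dM$ with $s\in\cL(d)$.
\end{enumerate}
The mirror statements hold for the right action of $H_F$ on $\wh J$.

\begin{definition}
The field $k$ is \emph{good} if $J(W_I)$ is semisimple for every spherical $I$.
\end{definition}

Fields of characteristic zero are good \cite[Chapter 20]{Lus14}, so only finitely many characteristics are excluded.
For spherical $I$, the action on $J(W_I)^\wedge$ gives a homomorphism $H_I\to F\otimes_k J(W_I)$, which is bijective
by (M1). As $J(W_I)$ is defined over the prime field, it follows that $H_I$ is a separable $F$-algebra when $k$ is
good.

\section{Local Resolutions}
\label{sec:resolutions}
In this section $k$ is a good field.

\subsection{Statement of Results}
Order $S$, and put $\varepsilon(s,I)=(-1)^{|\{t\in I:\,t<s\}|}$. For an $H_F$-bimodule $V$ and $s\in S$, define
$\kappa_s:V\to V$ by
\[
\kappa_s(\varphi)=T_s\varphi+\varphi T_s^{-1}=C_s\varphi+\varphi C_s-(v+v^{-1})\varphi .
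\]

\begin{definition}
The complex $\cK^\bullet(V)$ has terms
\[
\cK^n(V)=\bigoplus_{I\text{ spherical},\ |I|=n}V\Big/\sum_{s\in I}\kappa_s(V).
\]
The component of the differential from $I\setminus\{s\}$ to $I$ is $\varepsilon(s,I)$ times the projection.
\end{definition}

For $J$-modules $M$ and $N$, let $V(M,N)=\Hom_J(J\otimes_kM,N)^\wedge$, where $J$ acts on the first tensor factor.
This is the space of bounded $J$-linear maps $\wh J\hot\wh M\to\wh N$. It is an $H_F$-bimodule via
$(h\varphi h')(x\otimes m)=\varphi(xh\otimes h'm)$.

\begin{thm}
\label{thm:Ext}
For all $J$-modules $M,N$ and all $n\ge0$, we have
\[
\Ext^n_J(M,N)^\wedge\cong H^n\big(\cK^\bullet(V(M,N))\big).
\]
\end{thm}

Let $\wh M^\sharp$ be the twist of $\wh M$ by the automorphism $T_s\mapsto-T_s^{-1}$ of $H_F$.

\begin{corollary}
\label{cor:Ext}
If $M$ and $N$ are finite dimensional, then $F\otimes_k\Ext_J^n(M,N)\cong\Ext^n_{H_F}(\wh M,\wh N)$ for all $n$, and
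\[
\sum_n(-1)^n\dim_k\Ext^n_J(M,N)=\sum_{I\text{ spherical}}(-1)^{|I|}\dim_F\Hom_{H_I}(\wh M^\sharp,\wh N).
\]
\end{corollary}

\subsection{Proof of Theorem \ref{thm:Ext}}
\label{sec:ExtProof}
Fix $M$. Let $A_b$ be the quotient of $\wh H$ by the closure of $H_{\ge b+1}$. Then $A_\nu=\wh H$, and $\wh J_b$ is
an ideal of $A_b$ with quotient $A_{b-1}$. Let $X$ be one of the right $H_F$-modules $A_b$, $\wh J_b$, $\wh J$. On
$X\hot\wh M$ we consider the operators
\[
\lambda_s(x\otimes m)=xT_s\otimes m+x\otimes T_s^{-1}m\qquad(s\in S).
\]
For spherical $I$, put $Z_I(X)=\bigcap_{s\in I}\ker\lambda_s$. The spaces $Z_n(X)=\bigoplus_{|I|=n}Z_I(X)$ form a
chain complex, whose differential $\partial$ has as components the inclusions
$Z_I(X)\se Z_{I\setminus\{s\}}(X)$ multiplied by $\varepsilon(s,I)$.

The $\lambda_s$ with $s\in I$ are elements of the semisimple algebra $H_I^{\rm op}\otimes_FH_I$. The left ideal they
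generate is therefore generated by $1-e_I$ for an idempotent $e_I$, and
\begin{equation}
\label{eq:summand}
Z_I(X)=e_I(X\hot\wh M).
\end{equation}
We will show that $Z_\bullet(\wh J)$ resolves $\wh M$. We start with $\wh H$ in place of $\wh J$.

\begin{lemma}
\label{lem:contraction}
The complex $Z_\bullet(\wh H)\to\wh M\to0$, augmented by $h\otimes m\mapsto hm$, is strictly exact.
\end{lemma}

\begin{proof}
To an element $\sum_xT_x\otimes m_x$ of $\wh H\hot\wh M$, attach the function $f(x)=(-1)^{l(x)}T_xm_x$ on $W$. For
$x<xs$ we have
\begin{equation}
\label{eq:lambda}
\lambda_s(T_x\otimes m+T_{xs}\otimes m')=T_x\otimes m''+T_{xs}\otimes T_sm'',\qquad m''=T_s^{-1}m+m'.
\end{equation}
So the element lies in $Z_I(\wh H)$ if and only if $f$ is constant on each coset $xW_I$. The finitely supported
elements therefore form the dense subcomplex $D_\bullet\otimes_\Z\wh M$, where $D_n$ is free abelian on the cosets
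$xW_I$ with $I$ spherical of size $n$, and
\[
\partial[xW_I]=\sum_{s\in I}\varepsilon(s,I)\sum_{yW_{I\setminus\{s\}}\se xW_I}[yW_{I\setminus\{s\}}].
\]
The augmentation $D_0\to\Z$ is $[x]\mapsto(-1)^{l(x)}$. Note that $D_\bullet$ is the cellular chain complex of
$\Sigma$, for suitable orientations.

For $z\in W$, the cosets whose longest element is $\preceq z$ span a subcomplex $D^z_\bullet$. Filter it by the length
of the longest element. In the associated graded complex, the cosets with longest element $y$ correspond to the subsets
of $\cR(y)$ and span the augmented chain complex of a simplex, which is exact for $y\neq1$. Hence
$D^z_\bullet\to\Z\to0$ is exact. By induction on $n$, we may then choose a contracting homotopy $\theta$ of
$D_\bullet\to\Z$ with $\theta(1)=[1]$ and $\theta(D^z_n)\se D^z_{n+1}$ for all $z$.

Let $z$ be the longest element of $xW_I$, and let $m\in\wh M$. The element $[xW_I]\otimes m$ has the term
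$\pm T_z\otimes T_z^{-1}m$. Its image under $\theta$ has components which are integer combinations of the elements
$T_y\otimes T_y^{-1}m$ with $y\preceq z$. Since $T_y^{-1}m=T_{y^{-1}z}(T_z^{-1}m)$, the map $\theta$ has degree at most
$\nu$. It therefore extends to a bounded contraction of the completed complex.
\end{proof}

Next we pass to the layers of $\wh H$. Put $\wh M_{\le b}=\bigoplus_{b'\le b}\wh M_{b'}$. By (M1), this is an
$A_b$-module and $\wh J_b\wh M_{\le b}\se\wh M_b$. We augment $Z_\bullet(A_b)$ by projecting $\wh M$ to
$\wh M_{\le b}$ and then applying the action.

\begin{lemma}
\label{lem:layers}
For all $b$, the complexes $Z_\bullet(A_b)\to\wh M_{\le b}\to0$ and $Z_\bullet(\wh J_b)\to\wh M_b\to0$ are strictly
exact.
\end{lemma}

\begin{proof}
Call the two augmented complexes $Y_b$ and $Y'_b$. We use descending induction on $b$; Lemma \ref{lem:contraction}
treats $Y_\nu$. Suppose that $Y_b$ is strictly exact with constant $c$, and let $z\neq0$ be a cycle in the subcomplex
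$Y'_b$. Write $z=\partial y$ with $y\in Y_b$ and $\deg y\le\deg z+c$.

The leading coefficient of $z$ lies in a finite sum of copies of $J_b\otimes_kM$, or in $M_b$. It is thus fixed by
$\sum_{d\in\cD'}t_d$ for a finite set $\cD'$ of distinguished involutions of $\ba$-value $b$. Put
$u=v^{-b}\sum_{d\in\cD'}C_d\in A_b$. Left multiplication by $u$ is a chain map $Y_b\to Y'_b$. It has degree at most
0, because the structure constants of $A_b$ have degree at most $b$. By the choice of $\cD'$, the cycle
$z-\partial(uy)=z-uz$ of $Y_b'$ has smaller degree than $z$. Repeating this step and summing the resulting series, we
write $z$ as the boundary of an element of $Y'_b$ of degree at most $\deg z+c$.

By \eqref{eq:summand}, the sequence $0\to Y'_b\to Y_b\to Y_{b-1}\to0$ is exact and has bounded sections in each term.
The usual diagram chase now shows that $Y_{b-1}$ is strictly exact.
\end{proof}

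\begin{proof}[Proof of Theorem \ref{thm:Ext}]
Summing over $b$, we obtain a strictly exact complex $Z_\bullet(\wh J)\to\wh M\to0$. By (J4), it is a complex of left
$J$-modules. This includes the augmentation: if $\ba(x)=\ba(y)$, it sends $t_x\otimes t_ym$ to
$(C_x\cdot t_y)m=(t_x\cdot C_y)m$, which is $J$-linear in $t_x$.

For a vector space $U$, a bounded $J$-linear map from $(J\otimes_kU)^\wedge$ to a complete module $Y$ is the same as a
family of elements of bounded degree in the spaces $t_dY$, indexed by $\cD$ and a basis of $U$. So such a map into the
cycles of a strictly exact complex lifts to a bounded $J$-linear map. By \eqref{eq:summand}, the terms
$Z_n(\wh J)$ have the same lifting property. Now choose a resolution $Q_\bullet\to M$ by $J$-modules of the form
$J\otimes_kU$, which are projective. Then $\wh Q_\bullet\to\wh M\to0$ is strictly exact. By the comparison theorem for
projective resolutions, $\wh Q_\bullet$ and $Z_\bullet(\wh J)$ are homotopy equivalent through bounded $J$-linear maps.

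Take bounded $J$-linear maps into $\wh N$. From $\wh Q_\bullet$ we get $\Hom_J(Q_\bullet,N)^\wedge$, whose cohomology
is $\Ext_J^\bullet(M,N)^\wedge$. From $Z_I(\wh J)$ we get, by \eqref{eq:summand}, the quotient of $V=V(M,N)$ by
$V\circ(1-e_I)=\sum_{s\in I}V\circ\lambda_s$. Since $\varphi\circ\lambda_s=\kappa_s(\varphi)$, the resulting complex is
$\cK^\bullet(V)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ext}]
Send $n\in\wh N_b$ to the $J$-linear map $\wh J_b\to\wh N_b$ given by $t_x\mapsto C_xn$. This assignment is
$H_F$-linear. By (M1), its leading coefficient is the canonical map $N_b\to\Hom_J(J_b,N_b)=\prod_dt_dN_b$, which is
bijective because $N$ is finite dimensional. Hence $V(M,N)\cong\Hom_F(\wh M,\wh N)$ as bimodules.

The complex $D_\bullet\otimes\wh M$ in the proof of Lemma \ref{lem:contraction} resolves $\wh M$ by sums of the
projective $H_F$-modules $e_I(H_F\otimes_F\wh M)$. Applying $\Hom_{H_F}(-,\wh N)$ to it gives
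$\cK^\bullet(\Hom_F(\wh M,\wh N))$, which proves the first claim. The term of this complex indexed by $I$ is the space
of $H_I$-coinvariants of $\Hom_F(\wh M^\sharp,\wh N)$. As $H_I$ is separable, it is isomorphic to the space of
invariants. This proves the second claim.
\end{proof}

\section{Results on Global Dimension}
\label{sec:gldim}

\subsection{Results}
For a two-sided cell $E$, let $\delta(E)$ be the largest size of a set $\cL(x)$ with $x\in E$. By (J1), we have
$\delta(E)\le\ba(E)$.

\begin{thm}
\label{thm:Maschke}
The algebra $J$ has finite global dimension if and only if $k$ is good. In that case $\gldim J\le\vcd W$, and
$\gldim J_E\le2\delta(E)-1$ for every two-sided cell $E\ne\{1\}$.
\end{thm}

Let $\mu(W)$ be the largest virtual cohomological dimension of the centralizer of a subgroup $W_{\{s,t\}}$ with
$3\le m(s,t)<\infty$, and let $\mu(W)=0$ if there is no such pair.

\begin{thm}
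\label{thm:hyp}
If $k$ is good and $W$ is word-hyperbolic, then $\gldim J\le1+\mu(W)$.
\end{thm}

\begin{thm}
\label{thm:lower}
Let $k=\C$.
\begin{enumerate}
\item If $W$ contains $\Z^r$, then $\gldim J\ge r$.
\item For every right-angled Coxeter group $G$ of finite rank, there are a Coxeter system $(W,S)$ and $d\in\cD$ such
that $G$ is isomorphic to a group of basis elements of $t_dJt_d$ and $\gldim J\ge\gldim\C[G]$. If $G$ is
word-hyperbolic, then so is $W$.
\end{enumerate}
\end{thm}

\begin{corollary}
\label{cor:hereditary}
Let $k=\C$.
\begin{enumerate}
\item The algebra $J$ is semisimple if and only if $W$ is finite. If $W$ is an affine Weyl group, then $\gldim J$ is
the rank of its translation lattice.
\item If $J$ is hereditary, then $W$ is word-hyperbolic. The converse holds if $W$ is right-angled or two-dimensional.
\item The global dimension of $J$ is unbounded as $W$ ranges over word-hyperbolic Coxeter groups.
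\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) and the first claim of (b) follow from Theorems \ref{thm:Maschke} and \ref{thm:lower}.(a) and Moussong's
theorem. For the converse, it is enough to see that $\mu(W)=0$. This is clear if $W$ is right-angled. If $W$ is
two-dimensional, a finite $W_{\{s,t\}}$ fixes a single point of $\Sigma$, so its centralizer is finite.

For (c), Januszkiewicz and \'Swi\k{a}tkowski \cite{JS03} constructed word-hyperbolic right-angled Coxeter groups $G$
whose nerves are oriented pseudomanifolds of arbitrarily large dimension. The numbers $\gldim\C[G]$ are then
unbounded, and Theorem \ref{thm:lower}.(b) applies.
\end{proof}

\begin{example}
Let $k=\C$, and let $W$ be a triangle group with finite labels $p,q,r$. Then $\gldim J$ equals $0$, $2$ or $1$
according as $1/p+1/q+1/r$ is greater than, equal to, or less than 1. In the last two cases $\gldim\C[W]=2$, so the
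$J$-ring distinguishes Euclidean from hyperbolic geometry where the global dimension of the group algebra does not.
\end{example}

\begin{remark}
We do not determine $\gldim J$ for every $W$. The bound in Theorem \ref{thm:Maschke} must grow at least linearly: for
a product of $n$ infinite dihedral groups, the lowest cell has $\ba(E)=\gldim J_E=n$. We do not know whether
$\gldim J_E\le\ba(E)$ always holds.
\end{remark}

\subsection{Subalgebras of $J$}
Our lower bounds, and the ``only if'' part of Theorem \ref{thm:Maschke}, rest on two lemmas. Here $k$ is arbitrary.

\begin{lemma}
\label{lem:subalgebra}
Let $\cD'\se\cD$, and let $X=\sum_{d\in\cD'}t_dJ$ and $X'=\sum_{d\in\cD'}Xt_d$. Let $B\se X'$ be a subalgebra
containing the $t_d$ for $d\in\cD'$. If $X$ is a projective left $B$-module and $B$ is a direct summand of the
$B$-bimodule $X'$, then $\gldim B\le\gldim J$.
\end{lemma}

\begin{proof}
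The functor $Y\mapsto\sum_{d\in\cD'}t_dY$ from $J$-modules to $B$-modules is exact and preserves projectives. For a
$B$-module $M$, it sends $(\sum_{d\in\cD'}Jt_d)\otimes_BM$ to $X'\otimes_BM$, which has $M$ as a direct summand.
\end{proof}

\begin{lemma}
\label{lem:parabolic}
Let $I\se S$, let $u,x\in W_I$, and let $y$ be the shortest element of $W_Iy$. Then
\begin{equation}
\label{eq:coset}
t_ut_{xy}=\begin{cases}\sum_{x'\in W_I}\gamma_{u,x,x'^{-1}}t_{x'y}&\text{if }\ba(xy)=\ba(x);\\
0&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $\gldim J(W_I)\le\gldim J$.
\end{lemma}

\begin{proof}
Let $x'\in W_I$, and let $y'$ be shortest in $W_Iy'$. It follows from \cite[Lemma 9.10]{Lus14} that
$h_{u,xy,x'y}=h_{u,x,x'}$, and that $h_{u,xy,x'y'}=0$ unless $y'\le y$ in the Bruhat order.

Suppose that $t_{x'y'}$ occurs in $t_ut_{xy}$. By (J2), $t_{xy}$ occurs in $t_{u^{-1}}t_{x'y'}$, so $y'=y$. Since
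$\deg h_{u,x,x'}\le\ba(x')\le\ba(x'y)$, we have $\ba(x')=\ba(x'y)$, and the coefficient is $\gamma_{u,x,x'^{-1}}$. By
(J2) again, $\ba(x)=\ba(x')=\ba(x'y)=\ba(xy)$.

Conversely, suppose that $\gamma_{u,x,x'^{-1}}\ne0$. Then $\ba(x')=\ba(x)$. Both $h_{u,xy,x'y}$ and
$h_{u^{-1},x'y,xy}$ are nonzero, so $\ba(x'y)=\ba(xy)$ by (J1). This proves \eqref{eq:coset}. It also shows that, for
fixed $y$, the $t_x$ with $\ba(xy)=\ba(x)$ span a direct summand of the left module $J(W_I)$.

Now take $\cD'=\cD\cap W_I$ in Lemma \ref{lem:subalgebra}. By \eqref{eq:coset}, $X$ is a direct sum of such summands,
so it is projective. By \eqref{eq:coset} and its mirror image, the $t_w\in X'$ with $w\notin W_I$ span a bimodule
complement to $J(W_I)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Maschke}}
If $\gldim J$ is finite, then so is $\gldim J(W_I)$ for every spherical $I$, by Lemma \ref{lem:parabolic}. The algebra
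$J(W_I)$ is symmetric, with dual bases $\{t_x\}$ and $\{t_{x^{-1}}\}$ \cite[Chapter 20]{Lus14}. A symmetric algebra of
finite global dimension is semisimple, so $k$ is good. For the rest of this subsection and the next, we assume that
$k$ is good.

Let $\Lambda=H_F\otimes_FH_F^{\rm op}$, and let $\wh\Lambda=\wh H\hot\wh H^{\rm op}$ be its completion. Since the $T_w$
act with uniformly bounded degree, $V(M,N)$ is a left module over both algebras.

\begin{lemma}
\label{lem:universal}
If $\cK^\bullet(\Lambda)$ or $\cK^\bullet(\wh\Lambda)$ is exact in all degrees above $n$, then $\gldim J\le n$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be $\Lambda$ or $\wh\Lambda$. As $H_I$ is separable, the right ideal $\sum_{s\in I}\kappa_s(\Gamma)$ is
generated by an idempotent. So $\cK^\bullet(\Gamma)$ is a bounded complex of projective right $\Gamma$-modules, and it
splits in the degrees above $n$. Hence $\cK^\bullet(V)=\cK^\bullet(\Gamma)\otimes_\Gamma V$ is exact in those degrees
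for $V=V(M,N)$. Now apply Theorem \ref{thm:Ext}.
\end{proof}

To compute these complexes, attach to an element $\sum_xb_x\otimes T_x$ of $\Lambda$ or $\wh\Lambda$ the function
$g(x)=(-1)^{l(x)}(T_{x^{-1}})^{-1}b_x$. The degree of the element is
\begin{equation}
\label{eq:degree}
\max_x\ \deg\big(T_{x^{-1}}g(x)\big).
\end{equation}
By the computation \eqref{eq:lambda}, the image of $\kappa_s$ consists of the functions with $g(xs)=-g(x)$ for all $x$.
So passing to the quotient by $\sum_{s\in I}\kappa_s(\Lambda)$ amounts to summing $g$ over each coset $xW_I$. The
differential is then the transpose of that of $D_\bullet$. In other words,
\begin{equation}
\label{eq:cochains}
\cK^\bullet(\Lambda)\cong C_c^\bullet(\Sigma;H_F),
\end{equation}
the complex of finitely supported cellular cochains. It is exact above degree $\vcd W$, so $\gldim J\le\vcd W$ by Lemma
\ref{lem:universal}.

It remains to prove the bound for $J_E$. Let $M,N$ be $J_E$-modules, let $V=V(M,N)$, and let $V^\circ$ consist of the
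elements of degree at most 0. For $\sigma,\tau\se S$, put
\[
V_{\sigma,\tau}=\Hom_J\Big(\bigoplus_{\cR(d)=\sigma}Jt_d\otimes_k\bigoplus_{\cL(d)=\tau}t_dM,\ N\Big).
\]
Then $V^\circ/v^{-1}V^\circ=\bigoplus V_{\sigma,\tau}$, and $V_{\sigma,\tau}=0$ unless $|\sigma|,|\tau|\le\delta(E)$. By
(M2), the operator $v^{-1}\kappa_s$ preserves $V^\circ$. It acts on $V_{\sigma,\tau}$ as $\pm1$ whenever $s$ lies outside
the symmetric difference $\sigma\triangle\tau$.

Let $n\ge2\delta(E)$. We claim that $\cK^{n-1}(V)\to\cK^n(V)$ is surjective; by Theorem \ref{thm:Ext}, this finishes the
proof. Consider the map
\[
\bigoplus_{|I'|=n-1}V^\circ\ \oplus\bigoplus_{|I|=n,\ s\in I}V^\circ\longrightarrow\bigoplus_{|I|=n}V^\circ ,
\]
with $I,I'$ spherical, which is given by the signs $\varepsilon(s,I)$ on the first sum and by $v^{-1}\kappa_s$ on the
second. It suffices to show that this map is surjective. By completeness, we may do so modulo $v^{-1}$.

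Place $\varphi\in V_{\sigma,\tau}$ in the component $I$. If $I\not\se\sigma\triangle\tau$, it comes from the second sum.
Otherwise $I=\sigma\triangle\tau$, because $|\sigma\triangle\tau|\le n$. Choose $s\in I$ and place $\varphi$ in the
component $I\setminus\{s\}$ of the first sum. Its image is $\pm\varphi$ in the component $I$, plus terms $\pm\varphi$ in
components $I''\neq I$. These $I''$ are not contained in $\sigma\triangle\tau$, so the extra terms come from the second
sum. This proves the claim.\qed

\subsection{Proof of Theorem \ref{thm:hyp}}
Let $W$ be word-hyperbolic, and let $\mu=\mu(W)$. By Lemma \ref{lem:universal}, we must show that
$\cK^\bullet(\wh\Lambda)$ is exact above degree $\mu+1$. We translate this into sheaf cohomology on the compact
metrizable space $\bar\Sigma$; see \cite{Bre97} for the sheaf theory used.

For $x\in W$, let
\[
P_x=\{b\in\wh H:\deg(T_{x^{-1}}b)\le0\}.
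\]
For $p\in\Sigma$, let $P_p$ be the sum of the $P_x$ over the vertices $x$ of the open cell containing $p$. For
$\xi\in\partial\Sigma$, let $P_\xi$ consist of the $b$ that lie in $P_x$ for all $x\in W$ sufficiently near $\xi$. These
$\cO$-modules are the stalks of a subsheaf $\cP$ of the constant sheaf $\wh H$ on $\bar\Sigma$. Put
$\cP_m=\cP/v^{-m}\cP$.

Let $K^\bullet$ be the complex of finitely supported cellular cochains of $\Sigma$ with coefficients in $\cP$. Then
$K^\bullet/v^{-m}K^\bullet$ computes $H^*_c(\Sigma,\cP_m)$. By \eqref{eq:degree} and the argument for
\eqref{eq:cochains}, we have
\begin{equation}
\label{eq:lattice}
\cK^\bullet(\wh\Lambda)\cong F\otimes_\cO\varprojlim_m K^\bullet/v^{-m}K^\bullet .
\end{equation}
We treat the cohomology of $\bar\Sigma$ and of $\partial\Sigma$ in turn.

\begin{lemma}
\label{lem:cone}
There is a constant $c$ such that $v^{-c}$ annihilates $H^n(\bar\Sigma,\cP_m)$ for all $m,n\ge1$.
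\end{lemma}

\begin{proof}
If $y\preceq x$, then $T_{x^{-1}}=T_{x^{-1}y}T_{y^{-1}}$, so $v^{-\nu}P_y\se P_x$. Also $v^{-1}P_y\se P_{ys}$ for all $y\in W$
and $s\in S$, because $T_s^{\pm1}$ acts with degree at most 1.

Let $p\in\bar\Sigma$, and let $p'\in\Sigma$ lie on the geodesic $[1,p]$. Let $x$ be a vertex of the cell containing $p$ if
$p\in\Sigma$, and any vertex sufficiently near $p$ otherwise. Some point $q\in[1,x]$ lies within a uniformly bounded
distance of $p'$. The element $w(q)$ satisfies $w(q)\preceq x$, and it is uniformly close to the vertices of the cell
containing $p'$. So there is a constant $c\ge0$, independent of $p$ and $p'$, with $v^{-c}P_{p'}\se P_p$.

Let $h:\bar\Sigma\times[0,1]\to\bar\Sigma$ be the contraction along geodesics to the vertex 1, with $h_0$ constant and
$h_1$ the identity. Let $\pi:\bar\Sigma\times[0,1]\to\bar\Sigma$ be the projection. Multiplication by $v^{-c}$ defines a
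morphism $h^{-1}\cP\to\pi^{-1}\cP$, and hence a map
\[
H^n(\bar\Sigma,\cP_m)\to H^n(\bar\Sigma\times[0,1],h^{-1}\cP_m)\to H^n(\bar\Sigma\times[0,1],\pi^{-1}\cP_m)\cong
H^n(\bar\Sigma,\cP_m).
\]
The last isomorphism is given by restriction to either end of $[0,1]$. At 1 the composite is $v^{-c}$. At 0 it factors
through the cohomology of a point, which vanishes in degree $n\ge 1$.
\end{proof}

Let $\cF$ be the restriction of $\cP_1$ to $\partial\Sigma$. Let $\cG$ be the sheaf on $\partial\Sigma$ whose stalk at
$\xi$ consists of the germs at $\xi$ of functions from $W$ to the vector space $k[W]$. For $b\in P_\xi$, consider the
function sending $x$ to the coefficient of $v^0$ in $T_{x^{-1}}b$. Its germ vanishes exactly when $b\in v^{-1}P_\xi$, so
we obtain an embedding $\cF\se\cG$. The indicator function $\chi_A$ of any subset $A\se W$ acts on $\cG$ by
multiplication.

For a reflection $r$, let $B_r$ be the set of points of $\partial\Sigma$ fixed both by $r$ and by some
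$r'\in\Inv(r)\setminus\{r\}$. The following lemma is the key step.

\begin{lemma}
\label{lem:cut}
If $\xi\in\partial\Sigma\setminus B_r$, then $\cF_\xi$ is stable under the indicator functions of the two sides of the
wall of $r$.
\end{lemma}

\begin{proof}
If $r$ does not fix $\xi$, these functions are constant near $\xi$. So suppose that $r\xi=\xi$. Let $p_0$ be the midpoint
of $[1,r]$; the ray $[p_0,\xi)$ lies in the wall of $r$. No reflection $r'\in\Inv(r)\setminus\{r\}$ fixes $\xi$. We may
therefore choose $p\in[p_0,\xi)$ which lies in the same open side as $\xi$ for each of these finitely many $r'$. Put
$z=w(p)$.

We claim that $z\preceq x$ for all $x\in W$ near $\xi$. Let $r'\in\Inv(z)=\Inv(p)$, so that $r'\neq r$. It suffices to show
that $\xi$ lies in the open side of $r'$ opposite to 1. If $r'\in\Inv(r)$, this holds by the choice of $p$. If not, then
$p_0$ lies on the side of 1 by convexity. Were $\xi$ in the closure of that side, the whole ray would be too, contrary to
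$r'\in\Inv(p)$.

We claim next that $rz=zt$ for some $t\in S$. The chambers of $z$ and $rz$ both contain $p$, so the wall of any
reflection $r'$ separating them passes through $p$. Now $z$ lies on the side of 1 for every wall through $p$. Hence $r'$
separates 1 from $rz$, so $rr'r$ separates $r$ from $z$. The wall of $rr'r$ also passes through $p$, so it separates $r$
from 1. By the choice of $p$, this forces $r'=r$, and the claim follows. Note that $\Inv(zt)=\Inv(z)\cup\{r\}$.

Let $x$ be near $\xi$, with $r\notin\Inv(x)$. Then $rx$ is also near $\xi$. By the two claims, $z\preceq x$ and
$zt\preceq rx$. Writing $x=zy$, we get
\[
T_{x^{-1}}=T_{y^{-1}}T_{z^{-1}},\qquad T_{(rx)^{-1}}=T_{y^{-1}}T_tT_{z^{-1}}.
\]
Given $b\in P_\xi$, write $b=b_++b_-$, where $T_t$ acts on $T_{z^{-1}}b_+$ by $v$ and on $T_{z^{-1}}b_-$ by $-v^{-1}$. This
decomposition does not depend on $x$. Put $\alpha_\pm=T_{x^{-1}}b_\pm$. Since $b\in P_x\cap P_{rx}$, both
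$\alpha_++\alpha_-$ and $v\alpha_+-v^{-1}\alpha_-$ have degree at most 0. Thus $\deg\alpha_+\le-1$ and $\deg\alpha_-\le0$.

It follows that $b_+$ lies in $v^{-1}P_x\cap P_{rx}$ and $b_-$ lies in $P_x\cap v^{-1}P_{rx}$. So $b_\pm\in P_\xi$. The germ
of $b_+$ vanishes on the side of 1, and the germ of $b_-$ vanishes on the other side. They are therefore the products of
the germ of $b$ with the two indicator functions.
\end{proof}

\begin{lemma}
\label{lem:boundary}
We have $H^j(\partial\Sigma,\cP_m)=0$ for all $j>\mu$ and $m\ge1$.
\end{lemma}

\begin{proof}
The sheaf $\cP_m$ is an iterated extension of copies of $\cP_1$, so it suffices to treat $\cF$. The stabilizer of a
boundary point in a word-hyperbolic group is finite or an extension of $\Z$ by a finite normal subgroup. Hence the
reflections fixing a given $\xi\in\partial\Sigma$ generate a finite group.

We first show that $\dim B_r\le\mu-1$, where $\dim\varnothing=-1$. Let $r'\in\Inv(r)\setminus\{r\}$. A reflection other
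than $r'$ which commutes with $r'$ preserves both sides of $r'$, so $r$ and $r'$ do not commute. Suppose that they fix
a common boundary point. Then they generate a finite nonabelian group. Its fixed set in $\Sigma$ is that of its
parabolic closure, a conjugate of some $W_{\{s,t\}}$ with $3\le m(s,t)<\infty$. The centralizer of this finite subgroup
acts properly and cocompactly on the fixed set, whose boundary is the common fixed set of $r$ and $r'$ in
$\partial\Sigma$. By \cite{BM91}, that boundary has dimension at most $\mu-1$. The set $B_r$ is a finite union of such
compact sets.

For a finite set $R$ of reflections, the walls of $R$ partition $W$ into finitely many regions $A$. Put
$\cF_R=\sum_A\chi_A\cF$, and let $\cF_\infty\se\cG$ be the directed union of the $\cF_R$. By Lemma \ref{lem:cut}, the sheaf
$\cF_R/\cF$ is supported on $\bigcup_{r\in R}B_r$, so its cohomology vanishes in degrees $\ge\mu$. As $\partial\Sigma$ is
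compact, the same holds for $\cF_\infty/\cF$. It now suffices to prove that $\cF_\infty$ is fine, and hence acyclic.

Two distinct boundary points are joined by a geodesic line, which crosses infinitely many walls. Only finitely many
walls contain either point, so the two points lie in opposite open sides of some wall. By compactness, for each
$\epsilon>0$ there is a set $R$ such that every region $A$ has $\operatorname{diam}(\bar A\cap\partial\Sigma)<\epsilon$. The
$\chi_A$ are endomorphisms of $\cF_\infty$, supported on the sets $\bar A\cap\partial\Sigma$, and their sum is 1. So
$\cF_\infty$ has partitions of unity subordinate to every open cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Let $n>\mu+1$, and consider the exact sequence
\[
H^{n-1}(\partial\Sigma,\cP_m)\to H^n_c(\Sigma,\cP_m)\to H^n(\bar\Sigma,\cP_m).
\]
By Lemmas \ref{lem:cone} and \ref{lem:boundary}, the middle term is annihilated by $v^{-c}$ for every $m$. Take $m=c+1$,
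and let $z$ be an $n$-cocycle in the inverse limit in \eqref{eq:lattice}. Then $v^{-c}z=dy+v^{-c-1}z'$, where $y$ and $z'$
lie in the inverse limit and $z'$ is again a cocycle. Thus $z=d(v^cy)+v^{-1}z'$. Repeating this with $z'$ and summing the
series shows that $z$ is a coboundary in $\cK^\bullet(\wh\Lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Let $k=\C$.

\begin{proof}[Proof of Part \textup{(a)}]
By Krammer's theorem \cite[\S6.8]{Kra09}, there are disjoint, pairwise commuting, irreducible nonspherical subsets
$I_1,\dots,I_n$ of $S$ with $\sum r_i\ge r$, where $r_i=|I_i|-1$ if $I_i$ is affine and $r_i=1$ otherwise. We may shrink each
non-affine $I_i$ to a minimal nonspherical subset. Each $W_{I_i}$ is then affine or a cocompact hyperbolic simplex group.
The $J$-ring of a direct product is the tensor product of the $J$-rings. By Lemma \ref{lem:parabolic} and the K\"unneth
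formula for $\Tor$, it suffices to show that each $J(W_{I_i})$ has weak dimension at least $r_i$. So we may assume that
$S=I_i$.

Suppose first that $W$ is affine, with translation lattice of rank $r$. By \cite[\S1.6]{Lus87b}, $J$ is finite over its
center, which is a finitely generated algebra. The algebra $H$ embeds in $J[v^{\pm1}]$ by (M1). It contains a polynomial ring
in $r+1$ variables, generated by $v$ and the $T_w$ for $r$ independent dominant translations $w$. Comparing growth rates,
we see that $J$ is finite over a central polynomial ring in $r'\ge r$ variables. A generic maximal ideal $\mathfrak m$ of that
ring is generated by a $J$-regular sequence with $J/\mathfrak mJ\neq0$. The Koszul complex then gives
$\Tor_{r'}^J(J/\mathfrak mJ,J/\mathfrak mJ)\neq0$.

Now suppose that $W$ is a cocompact reflection group of a hyperbolic space. Choose $x_0$ with $\ba(x_0)=\nu$. Axes of
loxodromic elements are dense in the space of geodesic lines, so some axis passes through the interiors of the chambers
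of 1 and $x_0$. This gives $w\neq1$ and $j\ge1$ such that $l(w^n)=n\,l(w)$ for all $n\ge0$ and $x_0\preceq w^j$. In particular,
$\ba(w^n)=\nu$ for $n\ge j$.

Let $\zeta=v-v^{-1}$. The structure constants of the basis $\{T_x\}$ lie in $\Z_{\ge0}[\zeta]$. If $x_1,x_2,x_3$ have $\ba$-value
$\nu$, the coefficient of $\zeta^{2\nu}$ in $T_{x_1}T_{x_2}T_{x_3}$ is $t_{x_1}t_{x_2}t_{x_3}$, with each $t_z$ read as $T_z$. By
(J3), $\zeta^{2\nu}T_{w^j}$ therefore occurs in $T_{w^j}T_{w^{-j}}T_{w^j}$. Multiply by $T_{w^{n-j}}$ on the left and by $T_w$ on
the right. By positivity, $t_{w^{n+1}}$ occurs in $t_{w^n}y$ for all $n\ge j$, where $y=t_{w^{-j}}t_{w^{j+1}}$. Hence $y$ is not
algebraic.

Choose a finite sum $e$ of idempotents $t_d$ with $y\in eJe$. The algebra $eJe$ has countable dimension. So, for all but
countably many $\alpha\in\C$, the element $y-\alpha e$ is neither a zero divisor nor invertible: eigenvectors for distinct
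eigenvalues are linearly independent, and so are the inverses of the $y-\alpha e$. Thus $J$ is not von Neumann regular, and
its weak dimension is at least 1.
\end{proof}

\begin{proof}[Proof of Part \textup{(b)}]
Let $g_1,\dots,g_n$ be the Coxeter generators of $G$. Let $S=\{s_i,u_i:1\le i\le n\}$. Put $m(s_i,u_i)=4$, put
$m(u_i,u_j)=\infty$ if $g_i$ and $g_j$ do not commute, and let all other pairs of generators commute. A subset of $S$ with no
label $\infty$ is spherical. By Moussong's theorem, $W$ is word-hyperbolic if $G$ is.

Let $d=s_1\cdots s_n\in\cD$, and put $y_i=s_iu_i$ and $\tau_i=t_{y_id}$. In the $J$-ring of the dihedral group
$\langle s_i,u_i\rangle$, we have $t_{s_iu_is_i}^2=t_{s_i}$ (see \cite[Corollary 4.2]{Xu19}). Computing in finite parabolic
subgroups of type $B_2\times A_1^{n-1}$ and $B_2^2\times A_1^{n-2}$, we find that $\tau_i\in t_dJt_d$, that $\tau_i^2=t_d$, and that
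$\tau_i$ commutes with $\tau_j$ if $g_i$ commutes with $g_j$. So $g_i\mapsto\tau_i$ defines a homomorphism from $G$ to the group
of units of $t_dJt_d$.

Let $g_{i_1}\cdots g_{i_l}$ be a reduced word in $G$. Put $y'=y_{i_1}\cdots y_{i_{l-1}}$ and $y=y'y_{i_l}$. Consider the evident words
for $yd$, $y'd$ and $y'u_{i_l}$. In each of them, the letters $u_i$ spell a reduced word of $G$, and any two occurrences of $s_i$
are separated by $u_i$. These properties survive commutation moves, and they exclude the factors $s_is_i$, $u_iu_i$ and
$u_is_iu_i$. By Tits' solution of the word problem, the three words are reduced. In particular, $y'$ is shortest in $y'W_I$ for
$I=\{s_1,\dots,s_n,u_{i_l}\}$.

We claim that $\tau_{i_1}\cdots\tau_{i_l}=t_{yd}$. By induction, the product of the first $l-1$ factors is $t_{y'd}$, so that
$\ba(y'd)=\ba(d)$ by (J2). The mirror image of \eqref{eq:coset} gives $t_{y'd}\tau_{i_l}=t_{yd}$, as claimed. Since $yd\neq d$ for
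$l>0$, we have embedded $G$ as a group of basis elements of $t_dJt_d$.

Each $\tau_i$ acts on the basis of $t_dJ$ by an involutive matrix of nonnegative integers, which must be a permutation matrix.
If $t_z\in G$ fixes $t_x$, then $t_{z^{-1}}$ occurs in $t_xt_{x^{-1}}$ by (J2). So $G$ acts with finite stabilizers, and $t_dJ$ is a
projective $\C[G]$-module. The basis elements of $t_dJt_d$ outside $G$ span a bimodule complement to $\C[G]$. Lemma
\ref{lem:subalgebra} now gives $\gldim\C[G]\le\gldim J$.
\end{proof}

\end{document}
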